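\documentclass{llncs}
\usepackage{amsmath,amssymb}

\spnewtheorem{thm}{Theorem}[section]{\bfseries}{\rmfamily}
\spnewtheorem{lem}[thm]{Lemma}{\bfseries}{\rmfamily}
\spnewtheorem{cor}[thm]{Corollary}{\bfseries}{\rmfamily}
\spnewtheorem{dfn}[thm]{Definition}{\bfseries}{\rmfamily}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\inn}{\mathit{in}}
\newcommand{\out}{\mathit{out}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\weak}[1]{\stackrel{#1}{\Longrightarrow}}

\title{Undecidability of Weak and Branching Bisimilarity for Finite
Probabilistic Automata without Combined Transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
This paper shows that weak bisimilarity of finite probabilistic automata
is undecidable if transitions may not be combined, i.e.\ if a transition
has to be matched by a scheduler that does not randomize. For the usual,
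infinitary weak transitions the relation is not recursively enumerable.
For finitary weak transitions both weak and branching bisimilarity are
undecidable, whereas with combined transitions they can be decided in
polynomial time. The main construction also shows that multi-objective
reachability in finite Markov decision processes is undecidable for pure
strategies, for a fixed number of targets. The proof encodes computations
in the prime factors of probabilities. It is first given for finitary
schedulers. The infinitary case requires a process that measures its own
errors with increasing precision, and relies on Baker's theorem on linear
forms in logarithms.
\end{abstract}

\section{Introduction}

In~\cite{GGV}, van Glabbeek, Groote and de Vink give a complete
axiomatization of a branching bisimilarity for recursion-free processes
with non-deterministic and probabilistic choice. Recursion and algorithms
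are two of the directions they leave open. Their weak transitions are
\emph{finitary}, consisting of boundedly many steps, and \emph{combined},
in that a non-deterministic choice may be resolved by tossing a coin. For
weak transitions of this kind, Deng and Palamidessi~\cite{DP} axiomatized
weak bisimilarity with guarded recursion. They conjectured that the
natural weak equivalences are undecidable on arbitrary finite-state
processes. \emph{Infinitary} combined transitions, which need only
terminate with probability~1, are better understood. For these, weak
bisimilarity has a complete axiomatization~\cite{FG} and is
decidable~\cite{CS}, even in polynomial time~\cite{TH}.

Combining transitions is a design decision. The bisimulations of Segala
and Lynch come in versions with and without it~\cite{SL,Seg,BS}. For
strong bisimilarity, the version without is the one targeted by the fast
algorithm of~\cite{GRV}. The algorithms for weak bisimilarity, on the
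other hand, depend on the convexity that combined transitions provide. To
our knowledge it has remained open whether weak bisimilarity can be
decided without them.

The following example shows what is at stake. Let $A$ and $B$ be processes
that can only perform the action $a$ and the action~$b$, respectively, and
put
\[
  E = \tau.(\tfrac13 E \oplus \tfrac23 A) + \tau.(\tfrac13 E \oplus \tfrac23 B),
  \qquad
  E_p = E + \tau.(p\, A \oplus (1{-}p)\, B).
\]
With infinitary combined transitions, $E$ and $E_p$ are weakly bisimilar
for every~$p$. A \emph{pure} scheduler, one that does not randomize, ends
in~$A$ with a probability $\sum_{n \geq 1} d_n 3^{-n}$, where
$d_n \in \{0,2\}$. So for pure schedulers $E$ and $E_p$ are weakly
bisimilar iff $p$ lies in the Cantor set.

In this paper we show that sets of this kind can have an undecidable
membership problem. This completes the following picture for weak
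bisimilarity of finite probabilistic automata.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
 & \ combined transitions & \ pure schedulers \\ \hline
\ finitary & \ polynomial time (Theorem~\ref{thm-poly})\ &
  \ $\Sigma^0_1$-complete (Theorem~\ref{thm-fin})\ \\
\ infinitary\ & \ polynomial time~\cite{TH} &
  \ $\Pi^0_1$-hard (Theorem~\ref{thm-main}) \\ \hline
\end{tabular}
\end{center}
The first row also holds for branching bisimilarity. Thus, for automata
in which each transition carries a single action, as in~\cite{GGV}, the
undecidability conjectured in~\cite{DP} fails with combined transitions
and holds without them. Our main result is the last entry. It excludes
not only an algorithm but any sound and complete effective proof system.

The main result also answers a basic question about Markov decision
processes (MDPs): can one decide whether some pure strategy reaches each
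of several absorbing targets with at least a given probability? For
randomized strategies this is a linear program~\cite{EKVY}. For pure
memoryless strategies such problems are NP-complete~\cite{CMH,DKQR}. For
pure strategies with unrestricted memory, Chen et al.~\cite{CFKSW} proved
undecidability in stochastic \emph{games}, where an opponent is available
to check the simulation of a counter machine. We show that no opponent is
needed (Corollary~\ref{cor-mdp}). The special case in which a strategy is
a single path leads to the target discounted-sum
problem~\cite{CFW,BHO}, which we do not settle. The idea of storing
counters in products of different discount factors was used by Boker and
Hefetz~\cite{BH}, who proved the comparison of discounted-sum automata
undecidable. In their setting all checking runs read the same word. Here
the scheduler treats the branches of a probabilistic choice independently,
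and only the sum of their outcomes is constrained.

Our approach is as follows. One branch of the process spells out a
computation of a counter machine, recording it in the prime factors of
its own probability. Side branches can only produce probabilities that
describe correct pieces of a computation. The target distribution forces
the sum of certain probabilities on the main branch to equal a sum
produced by the side branches. For finite sums a divisibility argument
gives termwise equality. For infinite sums it does not, since a tiny error
in one term may be repaired by later terms. We therefore make the process
wait, after each comparison, until any error would have become too large
to repair. The waiting time is enforced by another tiny error, made on
purpose, and Baker's theorem shows that the wait is long enough.

Section~\ref{sec-prelim} fixes the definitions, and
Section~\ref{sec-acc} translates bisimilarity into a question about
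weighted sums. Section~\ref{sec-fin} deals with the simpler, finitary
case. Section~\ref{sec-arith} collects the arithmetic that is used in
Section~\ref{sec-inf} to prove the main result.
Section~\ref{sec-concl} discusses its scope and what remains open.

\section{Preliminaries}
\label{sec-prelim}

We write $\delta(s)$ for the Dirac distribution on~$s$ and $\one_x$ for
the unit vector of a coordinate~$x$. A \emph{probabilistic automaton} has
finitely many states and finitely many transitions
$s \xrightarrow{\alpha} \mu$. Here $\mu$ is a distribution over states
with rational probabilities, and $\alpha$ is a visible action or the
silent action~$\tau$. Each such automaton can be specified in the language
of~\cite{GGV} with one recursive equation per state.

A \emph{history} is a finite sequence $s_0 e_1 s_1 \cdots e_n s_n$ in
which $e_i$ is a transition of~$s_{i-1}$ that gives positive probability
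to~$s_i$. A \emph{scheduler} assigns to each history a distribution over
the transitions of its last state and the option to stop.

\begin{dfn}[Weak transitions]
A scheduler \emph{realizes} $s \weak{\alpha} \nu$ if, started in~$s$, it
stops with probability~1, the state in which it stops has
distribution~$\nu$, and the sequence of visible actions performed is
almost surely $\alpha$ if $\alpha \neq \tau$, and empty if $\alpha = \tau$.
The scheduler is \emph{pure} if it only uses Dirac distributions. It is
\emph{finitary} if the histories that it reaches with positive probability
have bounded length.
\end{dfn}

A relation $\calR$ on states is lifted to distributions in the usual way:
$\mu \,\calR\, \nu$ iff some distribution on~$\calR$, called a coupling,
has marginals $\mu$ and~$\nu$.

\begin{dfn}[Weak and branching bisimilarity]
Fix a class of schedulers. A symmetric relation $\calR$ on states is a
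\emph{weak bisimulation} if, whenever $s \,\calR\, s'$ and
$s \xrightarrow{\alpha} \mu$, a scheduler of the class realizes some
$s' \weak{\alpha} \nu$ with $\mu \,\calR\, \nu$. It is a \emph{branching
bisimulation} if this scheduler can be chosen to take transitions only in
states related to~$s$, and to stop directly after a visible action. Two
states are weakly or branching \emph{bisimilar} if a bisimulation of the
respective kind relates them.
\end{dfn}

Our reductions start from a two-counter machine~$\calM$ with initially
empty counters. Halting of such machines is
$\Sigma^0_1$-complete~\cite{Min}. We may assume that $\calM$ makes at
least two moves. As in~\cite{Min}, counter values $x,y$ are coded by
$n = 2^x3^y$. A move from a non-halting location~$\ell$ then has the form
$(\ell,n) \to (\ell',fn)$, where $\ell'$ and
$f \in \{\frac13,\frac12,1,2,3\}$ depend only on $\ell$ and $n \bmod 6$,
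and $fn$ is an integer. This makes sense for every $n \geq 1$. The
computation of~$\calM$ is $(\ell_0,n_0), (\ell_1,n_1), \ldots$, with
$n_0 = 1$ and $n_k \leq 3^k$.

We use four primes as letters:
\[
  \inn_0 = 23, \qquad \out_0 = 67, \qquad \inn_1 = 89, \qquad \out_1 = 199 .
\]
Each is congruent to~1 modulo~11. Their indices are read modulo~2. For
$k \geq 1$, a \emph{$k$-block} for a move $(\ell,n) \to (\ell',fn)$, with
$n = 6j+i$ and $1 \leq i \leq 6$, is the word
\[
  \inn_k^{\,i} \; \out_k^{\,fi} \; (\inn_k^{\,6} \; \out_k^{\,6f})^j .
\]
It has $n$ letters $\inn_k$ and $fn$ letters~$\out_k$. The $0$-block
consists of $n_1$ letters $\out_0$ and ends in location~$\ell_1$. A finite
graph can generate the sequences of a $0$-block, a $1$-block, and so on,
in which each block starts in the location where the previous one ended.
Such a sequence describes an initial part of the computation of~$\calM$
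iff, for all $k \geq 1$,
\begin{equation}
\label{eq-match}
  \text{block $k{-}1$ has as many letters $\out_{k-1}$ as block $k$ has
  letters $\inn_k$.}
\end{equation}

\section{Weak bisimilarity and account systems}
\label{sec-acc}

It is convenient to replace probabilities of outcomes by signed amounts.

\begin{dfn}[Account system]
An \emph{account system} has finitely many control states, a finite
non-empty set $X$ of accounts, and finitely many rules
\[
  u \to (d;\ \lambda_1 u_1, \ldots, \lambda_n u_n) \qquad (n \geq 0).
\]
Here $u$ is a control state, $d \in \mathbb{Q}^X$, the $u_i$ are distinct
control states, and the $\lambda_i$ are positive rationals with sum at
most~$\frac12$. A \emph{run} from~$u$ is a finite or infinite tree. Its
root is labelled by a rule for~$u$, and its subtrees are runs from the
states $u_1, \ldots, u_n$ of that rule. The root has weight~1, and the
$i$-th child of a node of weight~$w$ has weight~$\lambda_i w$. The
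\emph{value} of the run is the sum of $w \cdot d$ over all its nodes.
\end{dfn}

The nodes at depth~$m$ have total weight at most~$2^{-m}$, so the sum
converges absolutely. A rule with $n = 0$ is written $u \to (d)$.

An account system gives rise to an automaton. Its states are the control
states, a deadlocked state~$\mathbf{0}$, and an \emph{exit}~$o_x$ for each
$x \in X \cup \{*\}$. The only transition of an exit is
$o_x \xrightarrow{a_x} \delta(\mathbf{0})$, where the $a_x$ are distinct
visible actions. Let $\upsilon$ be the uniform distribution on the exits,
and put $\tilde d = \sum_{x \in X} d(x) (\delta(o_x) - \delta(o_*))$. Each
rule yields a transition
\[
  u \xrightarrow{\tau} \textstyle\sum_i \lambda_i \delta(u_i)
     + (1 - \sum_i \lambda_i)\, \upsilon + \eta \tilde d .
\]
The rational $\eta > 0$ is fixed so small that each of these transitions
gives positive probability to every exit. We put
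$\nu_b = \upsilon + \eta \tilde b$.

\begin{lem}
\label{lem-acc}
Let $s,s'$ be control states, and let $b \in \mathbb{Q}^X$.
\begin{itemize}
\item[(a)] A pure scheduler realizes $s \weak{\tau} \nu_b$ iff there is a
run from~$s$ with value~$b$.
\item[(b)] If $s' \to (b)$ is a rule, and $s$ and $s'$ are weakly
bisimilar for pure schedulers, then there is a run from~$s$ with
value~$b$.
\end{itemize}
The same holds for finitary pure schedulers and finite runs.
\end{lem}

\begin{proof}
(a) A pure scheduler realizing $s \weak{\tau} \nu_b$ stops in the exits
and nowhere else. Such schedulers correspond to runs from~$s$. The nodes
are the reachable histories that end in a control state, and the weights
are their probabilities. The scheduler of a run stops with probability~1,
and it is finitary iff the run is finite. Summed over all nodes, the
coefficients of~$\upsilon$ add up to~1. So a run with value~$v$ yields the
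distribution~$\nu_v$, and this distribution determines~$v$.

(b) Only $o_x$ has a weak $a_x$-transition, since every transition of a
control state reaches another exit with positive probability. Hence a weak
bisimulation can relate an exit to itself only. The transition
$s' \xrightarrow{\tau} \nu_b$ must therefore be matched by
$s \weak{\tau} \nu_b$, and (a) applies.
\qed
\end{proof}

\section{Undecidability: the finitary case}
\label{sec-fin}

Put $H = 11 \cdot 23 \cdot 67 \cdot 89 \cdot 199$. A \emph{chain} is a
finite, possibly empty, sequence of positive integers $N_1, \ldots, N_m$,
all of whose prime factors divide~$H$, such that $H N_i$ divides~$N_{i+1}$.

\begin{lem}
\label{lem-chain}
A chain is determined by the sum $\sum_i 1/N_i$.
\end{lem}

\begin{proof}
The sum is zero only for the empty chain. Otherwise $N_m \sum_i 1/N_i$ is
an integer congruent to~1 modulo~$H$. So $N_m$ is the denominator of the
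sum in lowest terms. Subtract $1/N_m$ and use induction.
\qed
\end{proof}

We build three disjoint finite graphs $G_0, G_1, G_2$ with initial
vertices $v_0, v_1, v_2$, and we put $\pi_i = 2^i/16$. Edges are of two
kinds. A \emph{final} edge has a source only. Any other edge~$e$ has a
source, a target and a factor~$\lambda_e$. The factor is $1/(Hp)$ if $e$
carries the letter~$p$, and $1/H$ if $e$ carries no letter. Each edge has
an effect~$d_e$ on two accounts $Z_0$ and~$Z_1$, which is zero unless
stated otherwise.

The graph $G_2$ generates sequences of blocks. After each block
$k \geq 1$ it takes a \emph{test edge}, without a letter, that adds
$1/\pi_2$ to~$Z_{k \bmod 2}$. A final edge follows iff the block ended in
the halting location. For $j = 0,1$, the graph $G_j$ consists of a final
edge at~$v_j$ and the following cycles through~$v_j$:
\begin{itemize}
\item a cycle of two edges, with the letters $\inn_j$ and~$\out_{j+1}$;
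\item a loop for each of the other two letters, and a loop without a
letter;
\item a test loop, without a letter, that adds $-1/\pi_j$ to~$Z_j$.
\end{itemize}

For branching bisimilarity all control states must be equivalent, so they
cannot be used to remember a vertex. We let every control state offer
every edge, and use accounts to enforce that edges form paths. Besides
$Z_0$ and~$Z_1$ we take an account for each vertex, and an account~$S$.
Put $\hat d_e = d_e - \one_v + \lambda_e \one_{v'}$ for an edge~$e$
from~$v$ to~$v'$, and $\hat d_e = -\one_v$ for a final edge at~$v$. Let
$b = \one_S$ and $d_* = \one_S + \sum_i \pi_i \one_{v_i}$. The control
states are $s, s', z_0, z_1, z_2$, with the rules
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
  s \to (\hat d_e;\ \lambda_e z_0) &
  s \to (d_*;\ \pi_0 z_0, \pi_1 z_1, \pi_2 z_2) & \\[2pt]
  z_i \to (\hat d_e;\ \lambda_e z_i) &
  z_i \to (d_*;\ \tfrac{7}{16} z_i) &
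  z_i \to (b)
\end{array}
\]
for all edges~$e$. The successor is omitted if $e$ is final. We call the
rules in the first column edge rules. The state $s'$ has all rules of~$s$,
as well as $s' \to (b)$.

\begin{lem}
\label{lem-fin}
There is a finite run from~$s$ with value~$b$ iff $\calM$ halts.
\end{lem}

\begin{proof}
Suppose $\calM$ halts. Start with the rule for~$d_*$, and let $z_2$ follow
the path of the computation in~$G_2$. By~\eqref{eq-match}, the stretch of
this path up to the first test on~$Z_j$, and each stretch between
consecutive tests on~$Z_j$, has equally many letters $\inn_j$
and~$\out_{j+1}$. So $z_j$ can traverse cycles of~$G_j$ with the same
multiset of factors, and then take its test loop. After the last test it
takes its final edge. The contributions to $Z_0$, $Z_1$ and the vertex
accounts all cancel, and the value is~$b$.

Conversely, consider a finite run with value~$b$. If its root carried an
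edge rule, the value of~$S$ would be at most a finite sum
$\frac12 + \frac14 + \cdots < 1$. So the root carries the rule for~$d_*$.
This contributes~1 to~$S$, so all other nodes carry edge rules. The run
thus consists of three sequences of edges, each ending in a final edge.

Number the edges of each sequence from~0. Edge~$n$ of sequence~$i$ has
weight $w_{i,n} = \pi_i / (H^n m_{i,n})$, where $m_{i,n}$ is the product
of the preceding letters. Let $y_{i,n}$ be its source. Let $x_{i,n}$ be
the target of the preceding edge, or $v_i$ if $n = 0$. As the vertex
accounts have value zero,
\[
  \textstyle\sum_{i,n} w_{i,n} \, (\one_{x_{i,n}} - \one_{y_{i,n}}) = 0 .
\]
Suppose that $x_{i,n} \neq y_{i,n}$ for some $i$ and~$n$, with $n$ as
large as possible. Take the coordinate~$x_{i,n}$ of the equation, multiply
by $16 H^n$ and reduce modulo~11. The terms of smaller depth vanish, and
all letters are congruent to~1. This gives
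$c_0 + 2c_1 + 4c_2 \equiv 0 \pmod{11}$ with
$c_0, c_1, c_2 \in \{-1,0,1\}$ not all zero, which is impossible. Hence
sequence~$i$ is a path in~$G_i$ from~$v_i$.

The tests of $G_2$ on~$Z_j$ contribute the sum of the reciprocals of a
chain. The tests of~$G_j$ contribute the negative of such a sum. By
Lemma~\ref{lem-chain} the two chains are equal. In each member of the
second chain the primes $\inn_j$ and $\out_{j+1}$ have the same exponent.
So, at each test on~$Z_j$, the path in~$G_2$ has passed equally many
letters $\inn_j$ and~$\out_{j+1}$. Taking differences between successive
tests gives~\eqref{eq-match}. As the path ends in the halting location,
$\calM$ halts.
\qed
\end{proof}

\begin{thm}[Finitary pure schedulers]
\label{thm-fin}
For finitary pure schedulers, weak bisimilarity and branching bisimilarity
of finite probabilistic automata are $\Sigma^0_1$-complete.
\end{thm}

\begin{proof}
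A relation together with finitely many finitary pure schedulers is a
finite certificate that can be checked. So both problems are
in~$\Sigma^0_1$.

Suppose $\calM$ halts. Let $\calR$ be the equivalence whose only
non-trivial class is $\{s,s',z_0,z_1,z_2\}$. Up to~$\calR$ these five
states have the same transitions, except that $s$ lacks the one
to~$\nu_b$. By Lemmas \ref{lem-fin} and~\ref{lem-acc}, $s$ matches that
transition with a finitary pure scheduler, which takes transitions in this
class only. So $s$ and~$s'$ are branching bisimilar. If $\calM$ does not
halt, the same two lemmas show that $s$ and~$s'$ are not even weakly
bisimilar.
\qed
\end{proof}

The absence of combined transitions is essential here. To see this we use
\emph{continuous Petri nets}, which are Petri nets in which a transition
can be fired by any positive real amount that the current marking allows.
Fraca and Haddad~\cite{FH} showed that it can be decided in polynomial
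time whether one rational marking is reachable from another by a finite
sequence of such firings.

\begin{thm}[Finitary combined transitions]
\label{thm-poly}
For the class of all finitary schedulers, weak bisimilarity and branching
bisimilarity are decidable in polynomial time.
\end{thm}

\begin{proof}
Start with the full relation~$\calR$, and repeatedly delete a pair that
violates the transfer condition, together with its converse. The condition
is monotone in~$\calR$, so this yields the largest bisimulation. It remains
to decide whether a state~$s'$ can match a transition
$s \xrightarrow{\alpha} \mu$.

Take places $v^0, v^1, v^2$ for each state~$v$, and write $\nu^i$ for the
copy of a distribution~$\nu$ in layer~$i$. Each $v \xrightarrow{\tau} \nu$
gives net transitions $v^0 \mapsto \nu^0$ and $v^1 \mapsto \nu^1$. If
$\alpha \neq \tau$, each $v \xrightarrow{\alpha} \nu$ gives
$v^0 \mapsto \nu^1$. If $\alpha = \tau$, we add $v^0 \mapsto v^1$ for
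all~$v$. Finally, we add $v^1 \mapsto u^2$ whenever $u \,\calR\, v$. Each
net transition can be scaled to have integer weights.

A match exists iff $\mu^2$ is reachable from~$\delta(s')^0$. Indeed, a
finitary scheduler gives a firing sequence by going through its histories
in order of length, and the coupling gives the firings into layer~2.
Conversely, given a firing sequence, divide each firing proportionally
over the histories that currently hold the mass of its input place. This
determines, for finitely many histories, the mass that stops and the mass
that takes each transition. Normalizing gives a finitary scheduler, and
the firings into layer~2 give a coupling.

For branching bisimilarity, omit the net transitions $v^1 \mapsto \nu^1$,
and use the transitions of a state~$v$ only if $s \,\calR\, v$.
\qed
\end{proof}

\section{A few properties of products of rationals}
\label{sec-arith}

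The infinitary case needs three arithmetical facts. The first is the
multiplicative form of Baker's lower bound for linear forms in
logarithms~\cite[Theorem~3.1]{Bak}.

\begin{thm}[Baker]
\label{thm-baker}
For all positive rationals $\alpha_1, \ldots, \alpha_n$ there is a
constant $C > 0$ with the following property. If $B \geq 2$, and
$b_1, \ldots, b_n$ are integers with $|b_i| \leq B$ and
$\prod_i \alpha_i^{b_i} \neq 1$, then
$| \prod_i \alpha_i^{b_i} - 1 | \geq B^{-C}$.
\end{thm}

From now on $\gamma = 2^{-8}$. The next lemma is a standard consequence
of Baker's theorem. The argument goes back to Tijdeman~\cite{Tij}.

\begin{lem}[Tuning]
\label{lem-tune}
There is a positive integer $C_0$ such that, for all reals $y > 0$ and
$0 < \zeta \leq \frac12$, there are integers $h$ and~$j$ with
$0 \leq h \leq \zeta^{-C_0}$ and
$1 + \zeta \leq y \, 3^h \gamma^j \leq 1 + 2\zeta$.
\end{lem}

\begin{proof}
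Let $\theta = \log_{256} 3$. We need $h\theta$ to lie in a given closed
arc of $\mathbb{R}/\mathbb{Z}$, whose length
$\log_{256} \frac{1+2\zeta}{1+\zeta}$ is at least~$\zeta/12$. By
Dirichlet's approximation theorem there are integers $n$ and~$i$ with
$1 \leq n \leq 13/\zeta$ and $\xi := |n\theta - i| \leq \zeta/12$. Then
$0 \leq i \leq n$ and $0 < |3^n\gamma^i - 1| \leq 8\xi$.
Theorem~\ref{thm-baker} gives $1/\xi \leq 8(2n)^C$ for an absolute
constant~$C$. The points $ln\theta$, for integers $0 \leq l \leq 1/\xi$,
go around the circle with gaps at most~$\xi$. So one of them lies in the
arc. For this one, $h = ln \leq 8n(2n)^C$, which is at most a fixed power
of~$1/\zeta$.
\qed
\end{proof}

The last fact says that, in a base~$p/q$ with a large numerator, $m$
digits determine a number far more precisely than the size of the last
digit suggests.

\begin{lem}[Charging]
\label{lem-charge}
Let $0 < \lambda = p/q \leq \frac12$ be in lowest terms, $m \geq 1$ and
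$x \in [0,1]$. Then there are integers $d_0, \ldots, d_{m-1} \in [-q,q]$
with $0 \leq x - \sum_{i<m} d_i \lambda^i < q^{1-m}$.
\end{lem}

\begin{proof}
Round $x$ down to a multiple of~$q^{1-m}$. If $y$ is a multiple
of~$q^{-i}$ and $i \geq 1$, then $y - d_i\lambda^i$ is a multiple
of~$q^{1-i}$ for some integer $0 \leq d_i < q$, because $p^i$ is
invertible modulo~$q$. Apply this to the rounded number for
$i = m{-}1, \ldots, 1$ in turn. What remains is an integer~$d_0$ with
$-q \leq -q\sum_{i \geq 1} \lambda^i \leq d_0 \leq 1$.
\qed
\end{proof}

\section{Undecidability: the infinitary case}
\label{sec-inf}

Lemma~\ref{lem-chain} starts from the last term of a sum, and an infinite
run has no last term. In this section we construct an account system that
has a run with a prescribed value iff $\calM$ does \emph{not} halt. We
describe the main branch of its runs as a sequence of \emph{steps}.

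We first fix the constants, none of which depends on~$\calM$. Let
\[
  K = 2\gamma^{-3C_0}, \qquad q = 11^{256K^2},
\]
and let $\beta$ be the number in $(1,2)$ that is $q$ divided by a power
of~2. The \emph{marks} are the primes $3, 5, 7$ and the four letters. Each
step has one of the following ten factors.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
\ plain step\ & \ $p$-step, for a mark $p$\ & \ down step\ & \ up step\ \\
\hline
$\gamma$ & $\gamma/p$ & $\gamma/\beta$ & $\gamma\beta$ \\ \hline
\end{tabular}
\end{center}
The $p$-steps are called \emph{marked}. All factors lie between $2^{-16}$
and~$2^{-7}$, and the denominator of $\gamma/\beta$ in lowest terms
is~$q$. Let $C_1$ be the constant of Theorem~\ref{thm-baker} for the ten
factors. Let $L$ be a common denominator of the factors that is divisible
by~$2^{16}$ and not by~13, and put $C_2 = 1 + \log_2 (26qL)$. Finally,
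choose a positive integer~$r$ so large that
\begin{equation}
\label{eq-r}
  r \geq 1 + C_1 \log_2 (4NC_2), \qquad \text{where } N = 24rK^3 .
\end{equation}

Steps are numbered $t = 0, 1, \ldots$, and the weight $w_t$ is the product
of the factors of the steps before step~$t$. A step with \emph{amount}~$d$
for an account changes its balance by~$d \, w_t$. To \emph{withdraw}~$d$
means to use the amount~$-d$. The balance at time~$t$ is the balance just
before step~$t$. The accounts are
\begin{itemize}
\item the \emph{fuel accounts} $F_k$, with $k$ read modulo~2, which have
initial balance~$\gamma^{2N}/13$;
\item the accounts $Z_k$, $V_k$ and $T_{k,1}, \ldots, T_{k,r}$, with $k$
read modulo~4, which have initial balance~0. We call $V_k$ and $T_{k,j}$
the \emph{timers}.
\end{itemize}

Let $\kappa_k$ be $5$ for even~$k$ and $7$ for odd~$k$. For $k \geq 2$,
let $\Gamma_k$ be the set of products of the factors of those finite
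multisets of steps that contain
\begin{itemize}
\item[(i)] equally many down steps and up steps,
\item[(ii)] at least twice as many $\kappa_{k-1}$-steps as other marked
steps, and
\item[(iii)] equally many $\out_{k-2}$-steps and $\inn_{k-1}$-steps.
\end{itemize}
These conditions are homogeneous and linear. So, by Gordan's lemma,
$\Gamma_k$ is a finitely generated monoid. It depends only on $k \bmod 2$.
The product of a multiset of factors determines the number of $p$-steps
for each mark~$p$, as well as the difference between the numbers of down
and up steps. Hence the product lies in~$\Gamma_k$ iff the multiset itself
satisfies (i)--(iii). A \emph{deposit} is a freely chosen amount from
$\Gamma_k \cup \{0\}$ for the account~$Z_k$, and from
$\{\gamma^m \mid m \geq 0\} \cup \{0\}$ for a timer.

\begin{dfn}[Execution]
\label{def-exec}
An \emph{execution} is an infinite sequence of steps that follows the
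schedule below for the rounds $k = 0, 1, \ldots$ in turn, possibly staying
in one round forever. Amounts that are not mentioned are zero.
\begin{enumerate}
\item \emph{Checkpoint.} One plain step. It makes a deposit into each of
$Z_{k+2}$, $V_{k+2}$ and $T_{k+1,1}, \ldots, T_{k+1,r}$. It withdraws~1
from $T_{k,1}$ if $k \geq 1$, and from $Z_k$ and $V_k$ if $k \geq 2$.
\item \emph{Waiting}, if $k \geq 1$. A sequence of plain steps. One of
them \emph{opens}~$T_{k,1}$. If $k \geq 2$, one of them, at least two
positions earlier, opens~$V_k$. Then, for $j = 2, \ldots, r$ in turn, a
later step withdraws~1 from $T_{k,j}$ and a still later step
opens~$T_{k,j}$. The phase ends with the step that opens~$T_{k,r}$.
\item \emph{Clearing.} Any number $c_k$ of $\kappa_k$-steps.
\item \emph{Charging}, if $k \geq 1$. Any number of down steps, each with
an arbitrary integer amount in $[-q,q]$ for~$F_k$, followed by any number
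of up steps.
\item \emph{Computing.} A $p$-step for each letter~$p$ of a $k$-block
that starts in the location where the previous block ended.
\item \emph{Tuning.} Any number of $3$-steps.
\end{enumerate}
A timer is open from the step that opens it up to the end of the clearing
phase. A step with factor~$\lambda$ withdraws $i\lambda$ from each open
timer. Here $0 \leq i < 1/\lambda$ is an integer that is chosen freely for
each timer and step, except that $i \geq 1$ in the opening step.

An execution is \emph{successful} if all balances converge to zero.
\end{dfn}

Let $t_k$ be the time at which round~$k$ starts, and $e_k$ the time just
after its clearing phase. For $k \geq 2$ we say that \emph{test~$k$ holds}
if $w_{t_k}/w_{t_{k-2}} \in \Gamma_k$, that is, if rounds $k{-}2$ and
$k{-}1$ together satisfy (i)--(iii). This is the case iff a deposit
into~$Z_k$ can exactly cancel the withdrawal at time~$t_k$.

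The other accounts serve to make this cancellation compulsory. The fuel
accounts bound the length of a round. The withdrawal from a timer leaves a
tiny positive balance, and the timer cannot be opened until the weight has
dropped to about that size. During this wait nothing can repair an error
in~$Z_k$. Clearing returns the timers to zero, so that they can be used
again, and the next test verifies that the clearing phase was long enough.

\begin{lem}
\label{lem-sys}
From $\calM$ one can compute an account system with $4r+10$ accounts, a
control state~$s$ and a vector~$b$, such that there is a run from~$s$ with
value~$b$ iff there is a successful execution.
\end{lem}

\begin{proof}
The schedule needs finite control only: $k \bmod 4$, $\min(k,2)$, the
phase, the progress within the waiting phase, and a vertex of the graph
that generates blocks. Apart from deposits, a step has finitely many
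possible vectors~$d$ of amounts. So the steps with factor~$\lambda$ give
rules $u \to (d;\ \lambda u')$.

Put $\pi = 1/(4r+8)$. For a deposit into an account~$Y$, add a successor
$\pi P_Y$ to the rule. The coefficients still sum to less than~$\frac12$.
The new control state $P_Y$ has the rules $P_Y \to (\pi^{-1}\one_Y)$ and
$P_Y \to (0;\ g P_Y)$. Here $g$ ranges over a finite set of generators
of~$\Gamma_k$, other than~1, if $Y = Z_k$, and $g = \gamma$ if $Y$ is a
timer. The contributions that the side branch of~$P_Y$ can make are
exactly the possible deposits, multiplied by~$w_t$. An infinite side
branch gives the deposit~0. Let $s$ be the initial control state, and let
$b$ be minus the vector of initial balances.
\qed
\end{proof}

For $k \geq 1$, let $\rho_k$ be the unique number in $[1,\gamma^{-1})$ of
the form $\gamma^j w_{t_{k-1}}/w_{t_k}$ with $j \in \mathbb{Z}$, and put
$\varepsilon_k = \rho_k - 1$. The timers \emph{of round~$k$} are the
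$T_{k,j}$ and, if $k \geq 2$, also~$V_k$. Suppose that the deposit into
such a timer adds $v$ to its balance, and that 1 is withdrawn from it at
time~$t$. We call $v/w_t$ the \emph{ratio} of the timer. All steps between
$t_k$ and~$t$ are plain. So a non-zero ratio is an integer power
of~$\gamma$ times $\rho_k$ in the case of~$T_{k,j}$, and times
$\rho_{k-1}\rho_k$ in the case of~$V_k$. We call a timer of round~$k$, or
the account~$Z_k$, \emph{fresh} if its balance is zero just before the
deposit that belongs to round~$k$.

\begin{lem}[Clearing]
\label{lem-clear}
In any execution, suppose that tests $2, \ldots, k{+}1$ hold, and that a
timer of round~$k$ is fresh and has ratio $\rho > 1$. Then its balance at
time~$e_k$ is an integer multiple of~$w_{e_k}$.
\end{lem}

\begin{proof}
The factors of the steps between $t_k$ and~$e_k$ are reciprocals of
integers. So each withdrawal from the timer changes its balance by a
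multiple of~$w_{e_k}$. It remains to consider the deposit $v = \rho w_t$.

Round~0 has no down or up steps. By~(i) and induction, each round up
to~$k$ has equally many of both. Hence $\rho = 2^i P$, where
$i \in \mathbb{Z}$ and $P$ is the product of the marks of the steps
between the deposit and~$t_k$.

Let $M_j$ be the number of marked steps in round~$j$. By~(ii) for test
$k{+}1$ we have $c_k \geq 2M_{k-1}$. If $k \geq 2$, test~$k$ gives
$M_{k-1} \geq c_{k-1} \geq M_{k-2}$, so that $c_k \geq M_{k-1} + M_{k-2}$.
All marks are below~$\gamma^{-1}$, and therefore $P \leq \gamma^{-c_k}$.
Now $2^i\gamma^{-c_k} = \rho\gamma^{-c_k}/P$ is a power of~2 greater
than~1. Hence $\rho\gamma^{-c_k}$ is an integer. Since $w_t/w_{e_k}$ is an
integer multiple of~$\gamma^{-c_k}$, also $v/w_{e_k}$ is an integer.
\qed
\end{proof}

We turn to successful executions. A step changes the balance of a fuel
account by at most~$q w_t$, and that of any other account by at most~$w_t$.
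Suppose an account has balance~$x$ at time~$t$, and is not touched by the
steps $t, \ldots, t'{-}1$. As the balance converges to zero,
\begin{equation}
\label{eq-tail}
  |x| \leq 2q \, w_{t'} \ \text{ for a fuel account}, \qquad
  |x| \leq 2 w_{t'} \ \text{ otherwise.}
\end{equation}
This is the only way in which success is used. In particular, we assume
nothing about the behavior of the execution after time~$t'$.

\begin{lem}[Progress]
\label{lem-progress}
In a successful execution every round is finite, and $t_k \leq N C_2^k$.
\end{lem}

\begin{proof}
Suppose round~$k$ is reached. At time~$t_k$ the balance of $F_{k+1}$ is
$\gamma^{2N}/13$ plus an integer multiple of~$L^{-t_k}$. This is non-zero,
as 13 does not divide~$L$, and it is a multiple of $1/(13L^{t_k+N})$.
Round~$k$ does not touch~$F_{k+1}$. So, if the steps
$t_k, \ldots, t{-}1$ belong to round~$k$, then \eqref{eq-tail} gives
$1/(13L^{t_k+N}) \leq 2q \cdot 2^{-t}$. Hence the round is finite, and
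$t_{k+1} + N \leq C_2 (t_k + N)$. The claim follows, since $t_0 = 0$.
\qed
\end{proof}

\begin{lem}[Timers]
\label{lem-timer}
In a successful execution, let a fresh timer of round~$k$ have
ratio~$\rho$. If 1 is withdrawn from it at time~$t$, and it is opened at
time $t+g$, then
\[
  \tfrac12 \gamma^{g+1} \leq \rho - 1 \leq 2\gamma^g .
\]
\end{lem}

\begin{proof}
The balance at time $t+g$ is $(\rho-1)w_t$, so \eqref{eq-tail} gives the
upper bound. The opening step lowers the balance by at least $w_{t+g+1}$,
and the following steps before time~$e_k$ do not raise it. Step~$e_k$ does
not touch the timer, so the balance at time~$e_k$ is at least
$-2w_{e_k+1}$. As $e_k \geq t+g+1$, we obtain
$(\rho-1)w_t \geq w_{t+g+1} - 2w_{e_k+1} \geq \frac12 w_{t+g+1}$.
\qed
\end{proof}

We can now prove the central lemma. Its induction alternates between the
tests and the timers, each of which vouches for the other.

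\begin{lem}[Soundness]
\label{lem-sound}
If there is a successful execution, then $\calM$ does not halt.
\end{lem}

\begin{proof}
By Lemma~\ref{lem-progress} there are infinitely many rounds. We prove the
following by simultaneous induction on $k \geq 1$.
\begin{itemize}
\item[(a)] The timers of round~$k$ are fresh, and so is $Z_k$ if
$k \geq 2$.
\item[(b)] The timers of round~$k$ have ratios greater than~1, and
$2\varepsilon_k \leq 2^{-k}$.
\item[(c)] If $k \geq 2$, then $Z_k$ has balance zero at time $t_k+1$, and
test~$k$ holds.
\end{itemize}

Case~(a). This is clear for an account that has not been used before.
Otherwise it was last used for round $k{-}4$. For $Z_k$ we apply (c) for
$k{-}4$. For a timer, the induction hypothesis allows us to apply
Lemma~\ref{lem-clear} to round $k{-}4$. So its balance at time
$e = e_{k-4}$ is a multiple of~$w_e$. By~\eqref{eq-tail} this balance is
at most $2w_{e+1} < w_e$ in absolute value. Hence it is zero, and it stays
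zero until the next deposit.

Case~(b). By (a) and Lemma~\ref{lem-timer}, all ratios lie in
$(1, 1+2\gamma]$. So each $T_{k,j}$ has ratio~$\rho_k$, and
$\varepsilon_k \leq 2\gamma$. This settles the case $k = 1$. For
$k \geq 2$ we have $\rho_{k-1}\rho_k < \gamma^{-1}$, so this product is
the ratio of~$V_k$. Let $V_k$ be opened at time $t_k + g$. Then $T_{k,1}$
is opened at time $t_k+g+2$ or later. Lemma~\ref{lem-timer}, applied to
both timers, yields
\[
  \varepsilon_k \leq 2\gamma^{g+2} \leq 4\gamma \, (\rho_{k-1}\rho_k - 1)
  \leq 4\gamma \, (2\varepsilon_{k-1} + \varepsilon_k) .
\]
Hence $\varepsilon_k \leq \varepsilon_{k-1}/2$.

Case~(c). Consider the steps from the withdrawal of~1 from~$T_{k,j}$ up to
and including its opening. By Lemma~\ref{lem-timer} their factors have a
product of at most~$2\varepsilon_k$. The $r$ stretches of this kind are
disjoint, so $w_{e_k} \leq 2^{-kr} w_{t_k}$. Let $y \in \Gamma_k \cup \{0\}$
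be the deposit into~$Z_k$, and put $\sigma = y \, w_{t_{k-2}} / w_{t_k}$.
From time $t_k+1$ until time~$e_k$ the balance of~$Z_k$ is
$(\sigma-1)w_{t_k}$. By \eqref{eq-tail}, \eqref{eq-r} and
Lemma~\ref{lem-progress},
\[
  |\sigma - 1| \leq 2^{1-kr} < (4NC_2^k)^{-C_1} \leq (4t_k)^{-C_1} .
\]
In particular $\sigma \geq \frac12$, so
$y \geq w_{t_k}/2 \geq 2^{-16t_k-1}$. Thus $y \in \Gamma_k$, and $y$ is a
product of at most $3t_k$ step factors. Consequently $\sigma$ is a product
of at most $4t_k$ step factors and inverses of step factors.
Theorem~\ref{thm-baker} now forces $\sigma = 1$, which proves~(c).

All tests hold. By~(iii) the infinite sequence of blocks
satisfies~\eqref{eq-match}, so $\calM$ does not halt.
\qed
\end{proof}

For the converse we have to check that the timers can be tuned, and that
all phases fit within the time that the fuel accounts allow.

\begin{lem}[Completeness]
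\label{lem-complete}
If $\calM$ does not halt, then there is a successful execution.
\end{lem}

\begin{proof}
We first choose the steps of round~$k$. The timer $T_{k,j}$ is opened $2k$
steps after 1 is withdrawn from it. For $j < r$, the withdrawal from
$T_{k,j+1}$ takes place in the next step. If $k \geq 2$, then $V_k$ is
opened at time $t_k + 2k - 2$. We take $c_k = 4K^{k+1}$. Put
$m_k = rK^{k+1}$. If $k \geq 1$, there are $m_k$ down steps and $m_k$ up
steps. The block is the one given by the computation of~$\calM$, and has
at most $4 \cdot 3^k$ letters. Finally, we use Lemma~\ref{lem-tune} with
$\zeta = \gamma^{2k+3}$ to choose at most $\gamma^{-(2k+3)C_0}$ tuning
steps such that $\zeta \leq \varepsilon_{k+1} \leq 2\zeta$. Thus
\begin{equation}
\label{eq-eps}
  \gamma^{2k+1} \leq \varepsilon_k \leq 2\gamma^{2k+1}
  \qquad \text{for all } k \geq 1 .
\end{equation}

By the choice of~$K$, computing and tuning together take at most $K^{k+1}$
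steps. So round~$k$ has at most
$r(2k+1) + 5K^{k+1} + 2m_k \leq 8m_k$ steps. All tests hold. Conditions
(i) and~(iii) are clear. For~(ii), rounds $k{-}1$ and~$k$ have at most
$5K^k + K^{k+1} \leq c_k/2$ marked steps other than $\kappa_k$-steps.

Next we choose the amounts. Into $Z_k$ we deposit $w_{t_k}/w_{t_{k-2}}$,
so that its balance returns to zero at time $t_k+1$.

Into $T_{k,j}$ we deposit the power of~$\gamma$ that gives the
ratio~$\rho_k$, and into $V_k$ the one that gives the
ratio~$\rho_{k-1}\rho_k$. The exponents are non-negative, since these
ratios are below~2. By~\eqref{eq-eps},
$\gamma^{2k-1} \leq \rho_{k-1}\rho_k - 1 \leq 4\gamma^{2k-1}$ for
$k \geq 2$. Assume inductively that a timer is fresh. By these bounds
and~\eqref{eq-eps}, its balance at the opening time~$t$ lies in
$[w_{t+1}, w_t)$. In each step in which the timer is open we withdraw as
much as possible without making the balance negative. This gives
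$i \geq 1$ in the opening step, and keeps the balance at each time~$t$ in
$[0,w_t)$. By Lemma~\ref{lem-clear} the balance at time~$e_k$ is zero. So
the timer is fresh at its next use.

For the fuel accounts, let $f_k$ be the time at which the charging phase of
round $k \geq 1$ starts. We maintain that the balance of~$F_k$ at
time~$f_k$ lies in $[0,w_{f_k}]$. This holds for $k = 1,2$, because then
$f_k \leq t_3 \leq N$ and so $w_{f_k} \geq \gamma^{2N}$. Suppose it holds
for~$k$. By Lemma~\ref{lem-charge} the down steps can bring the balance
into $[0, q^{1-m_k} w_{f_k})$. Moreover $f_{k+2} - f_k \leq 24K^2 m_k$.
Since $q \geq 2^{768K^2}$ and $m_k \geq 2$,
\[
  w_{f_{k+2}} \geq 2^{-384K^2 m_k} w_{f_k} \geq q^{-m_k/2} w_{f_k}
  \geq q^{1-m_k} w_{f_k} .
\]
So the claim holds for $k+2$.

Every balance converges, and lies in $[0,w_t]$ at infinitely many
times~$t$. Hence all limits are zero.
\qed
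\end{proof}

The main result follows by putting the pieces together.

\begin{thm}[Infinitary pure schedulers]
\label{thm-main}
For the class of all pure schedulers, weak bisimilarity of finite
probabilistic automata is $\Pi^0_1$-hard. In particular it is undecidable,
and no recursively enumerable proof system is sound and complete for it.
This holds for a fixed finite set of actions.
\end{thm}

\begin{proof}
Extend the system of Lemma~\ref{lem-sys} with a control state~$s'$ that
has all rules of~$s$, as well as $s' \to (b)$. By Lemmas \ref{lem-sound}
and~\ref{lem-complete}, there is a run from~$s$ with value~$b$ iff $\calM$
does not halt. If there is such a run, then by Lemma~\ref{lem-acc}(a) the
identity relation together with $(s,s')$ and $(s',s)$ is a weak
bisimulation. If there is none, then by Lemma~\ref{lem-acc}(b) the states
$s$ and~$s'$ are not weakly bisimilar.
\qed
\end{proof}

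\begin{cor}[Pure strategies in MDPs]
\label{cor-mdp}
There is a number~$D$ for which the following problems are
$\Pi^0_1$-hard. The input is a finite MDP with rational probabilities, an
initial state, and rational thresholds $p_1, \ldots, p_D$. Strategies may
depend on the whole history.
\begin{itemize}
\item[(a)] Given absorbing states $o_1, \ldots, o_D$, does some pure
strategy reach each $o_i$ with probability at least~$p_i$?
\item[(b)] Given $D$ rational reward functions and the discount
factor~$\frac12$, does some pure strategy have an $i$-th expected
discounted reward of at least~$p_i$, for each~$i$?
\end{itemize}
\end{cor}

\begin{proof}
Take the system of Lemma~\ref{lem-sys}. Repeatedly delete the control
states without rules, and the rules that lead to them. This does not
change the runs. The state~$s$ survives, as an execution can stay in
round~0 forever.

For~(a), use the automaton of Section~\ref{sec-acc}, make the exits
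absorbing, and take the probabilities of~$\nu_b$ as thresholds. They sum
to~1, so they can only be met with equality. Now apply
Lemma~\ref{lem-acc}(a).

For~(b), turn a rule $u \to (d;\ \lambda_1 u_1, \ldots, \lambda_n u_n)$
into an action with reward vector $(d,-d)$. It leads to~$u_i$ with
probability~$2\lambda_i$, and otherwise to an absorbing state without
rewards. Pure strategies correspond to runs, and a run with value~$v$ has
expected discounted reward $(v,-v)$. Take the thresholds $(b,-b)$.

So $D = 8r+20$ suffices, if we add unreachable targets with threshold~0
in~(a).
\qed
\end{proof}

\section{Concluding remarks}
\label{sec-concl}

We showed that weak bisimilarity of finite probabilistic automata is
undecidable without combined transitions, for both finitary and infinitary
weak transitions. The automata involved have no divergence: every silent
step leads to an exit with probability at least~$\frac12$.

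It is known that combined transitions are needed to make weak bisimilarity
transitive~\cite{Sto}. Our results do not rest on this defect. In Theorems
\ref{thm-fin} and~\ref{thm-main} the positive instances are witnessed by
an equivalence relation, and in the negative instances $s$ does not even
weakly simulate~$s'$. Moreover, one can restore transitivity by requiring
that all pure weak transitions are matched, rather than single transitions
only. The relation in the proof of Theorem~\ref{thm-main} meets this
requirement too, since $s'$ is never re-entered. So the resulting
equivalence is $\Pi^0_1$-hard as well. The distribution-based bisimilarity
of~\cite{GGV} has combined transitions built in, as expressed by its
axiom~C, and is not affected by our lower bounds.

One case is left open, namely branching bisimilarity for infinitary pure
schedulers. The method of Section~\ref{sec-fin} for making all control
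states equivalent uses the deepest level of a finite run, and we have no
substitute for it. Also, the number~$D$ in Corollary~\ref{cor-mdp} depends
on the constants in Baker's theorem and is very large. It would be
interesting to know the least number of targets that gives
undecidability, and in particular whether one can decide if a pure strategy
reaches a single target with an exactly prescribed probability.

\end{document}
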